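\documentclass[11pt]{amsart}

\usepackage[top=1.5in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\mto}{\dashrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[On products and covering families of lcK spaces]{On products and covering families of locally conformally K\"ahler spaces}
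\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textbf{Keywords:} Locally conformally K\"ahler space, product, covering family.\\
\hspace*{\parindent}\textbf{2020 Mathematics Subject Classification:} 53C55, 32J27, 32C15}


\begin{abstract}
We answer a question of Stanciu by showing that a product of positive-dimensional compact complex spaces, with arbitrary singularities, never carries a strict locally conformally K\"ahler (lcK) structure. We then show that a normal compact strict lcK space has a canonical meromorphic fibration whose fibers have positive dimension and lie in the members of every compact covering family. Hence such a space is not bimeromorphic to any subvariety of a product of spaces of smaller dimension, and a meromorphic map onto it from a product of $r$ compact factors has fibers of dimension at least $r-1$. This bound is optimal.
\end{abstract}

\maketitle

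\tableofcontents

\section{Introduction}
\label{sec:intro}

A Hermitian form $\omega$ on a complex manifold is locally conformally K\"ahler (lcK) when $d\omega=\theta\wedge\omega$ with $\theta$ closed, and it is strict when the Lee form $\theta$ is not exact. By a theorem of Vaisman \cite{vai80}, a compact manifold with a strict lcK metric has no K\"ahler metric. Preda and Stanciu \cite{ps23} extended this to locally irreducible complex spaces, and gave an example, due to Vuletescu, showing that it fails for general ones.

The K\"ahler class is closed under products, and it was long expected that the strict lcK class contains no product at all. This was proved for two Vaisman factors by Tsukada \cite{ts99}, and under other assumptions on the factors in \cite{opv14}, \cite{is19} and \cite{ovv24}. Stanciu \cite{sta26} recently proved it for all compact manifolds of positive dimension, and closed his paper with the following problem.

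\begin{question}[\cite{sta26}]
\label{q:stanciu}
Is there a strict lcK structure on some product of two positive-dimensional compact complex spaces?
\end{question}

We show in Theorem \ref{thm:spaces} that there is none. In contrast with Vaisman's theorem, no assumption on the singularities is needed.

We also show that the absence of products is a special case of a stronger rigidity. Tsukada \cite{ts97} proved that all positive-dimensional subvarieties of a compact Vaisman manifold are tangent to a single foliation. Theorem \ref{thm:main} is an analogue for every normal compact strict lcK space $Z$: there is one meromorphic fibration of $Z$, with positive-dimensional fibers, such that the general member of any compact covering family contains the fiber through its general point. In particular, two such families are never transverse. Corollary \ref{cor} draws two consequences:
\begin{itemize}
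\item if a meromorphic map $Z\mto X_1\times\dots\times X_r$ is generically finite onto its image, then so is one of its components;
\item if a product $X_1\times\dots\times X_r$ of positive-dimensional compact manifolds dominates $Z$, then $\dim Z\le\sum\dim X_i-(r-1)$, and equality occurs for all values of the $\dim X_i$.
\end{itemize}
Each of them contains the theorem of \cite{sta26}. To our knowledge both are new for smooth $Z$ as well, even in the special case which says that $Z$ is not bimeromorphic to a product.

The proof in \cite{sta26} separates convex sets in a twisted Bott--Chern group and then appeals, through \cite{ovv24}, to the structure theory of lcK manifolds with potential. It needs a positive definite form, and this is lost on resolving singularities or meromorphic maps. We keep the idea of integrating over one factor and separating convex sets, but we apply it to a space of bounded forms, in the manner of Sullivan \cite{sul76} and Harvey--Lawson \cite{hl83}. This yields a \emph{bounded} plurisubharmonic weight on each factor. (Possibly unbounded weights exist on all compact lcK manifolds by the recent paper \cite{psy26}, which we do not use.) Vaisman's integration by parts, performed on the Monge--Amp\`ere currents of these weights, then excludes products. The passage to covering families rests on the algebraicity theorem of Campana and Fujiki, used much as in Pillay's work \cite{pil02}.

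\medskip

Section \ref{sec:prelim} fixes the language and collects the results that we quote. The proofs are in Section \ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

\textbf{Conventions.} Complex spaces are reduced and connected. \emph{General} means outside a proper analytic subset, and \emph{generically finite} means generically finite onto the image. A \emph{fibration} is a surjective holomorphic map with connected fibers between compact manifolds. When a statement is bimeromorphically invariant, we pass without comment to smooth models on which the given meromorphic maps are holomorphic. We write psh for plurisubharmonic.

A \emph{flat bundle} is a flat real line bundle with positive holonomy, that is, a class in $H^1(\cdot,\R)$. Forms with values in it are differentiated in positive parallel frames. We omit pullbacks from the notation when no confusion can arise; thus a flat bundle on $X\times Y$ splits as $L_X\otimes L_Y$. A modification of compact manifolds preserves $\pi_1$. A surjective holomorphic map of compact manifolds has image of finite index on $\pi_1$, so it pulls back nontrivial flat bundles to nontrivial ones.

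\bigskip

\textbf{Locally conformally K\"ahler spaces.} We follow \cite{ps23}.

\begin{definition}
An lcK structure on a complex space $M$ is given by an open cover $(U_a)$, smooth strictly psh functions $\varphi_a$ and smooth real functions $f_a$ on $U_a$, such that $f_a-f_b$ is locally constant and $e^{f_a}\ddb\varphi_a=e^{f_b}\ddb\varphi_b$ on the regular part of $U_a\cap U_b$.
\end{definition}

The constants $e^{f_b-f_a}$ define a flat bundle $L$, the \emph{weight bundle}, and the structure is \emph{strict} if $L$ is nontrivial. The forms $\ddb\varphi_a$ glue to a closed $L$-valued form $\Omega$, and the functions $e^{-f_a}$ glue to a positive section $\phi$ of $L$. On a manifold, $\omega=\Omega/\phi$ and $\theta=-d\log\phi$.

These objects pull back under any holomorphic map $g:W\to M$ from a compact manifold, even one with image in the singular locus (\cite[\S1]{dem85}). On $W$ the form $\Omega$ is smooth, closed and semipositive, and it is positive definite wherever $g$ is an immersion. In a local embedding of $M$, the form $\Omega$ dominates a multiple of the Euclidean form and $\phi$ is the restriction of a smooth function. Since $W$ is compact, there is therefore a constant $K$ with
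\begin{equation}
\label{eq:dom}
-K\Omega\le\ddb\phi\le K\Omega,\qquad i\del\phi\wedge\delb\phi\le K\phi\,\Omega\qquad\text{on }W.
\end{equation}

\begin{definition}
An irreducible compact space $Z$ is \emph{of strict type} if some smooth model of $Z$ has a generically finite holomorphic map $g$ to an lcK space such that $g^*L$ is nontrivial.
\end{definition}

This property is bimeromorphically invariant and passes to generically finite covers. A normal compact strict lcK space is of strict type, because its resolution has connected fibers and is thus surjective on $\pi_1$.

Parts (a) and (b) below are the lemma on fibrations and Vaisman's theorem for semipositive forms (\cite{opv14}, \cite[Lemmas 2.4 and 2.5]{apv23}). An argument close to (c) appears in \cite[Section 3]{ovv26}. We recall the short proofs.

\begin{lemma}
\label{lem:basic}
Let $g:U\to M$ be a holomorphic map from a compact manifold to an lcK space, with $g^*L$ nontrivial. Let $\pi:U\to S$ be a fibration with regular values $S^0$, whose general fiber has dimension $d\ge1$ and is mapped generically finitely by $g$.
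\begin{enumerate}[(a)]
\item $L$ is nontrivial on every regular fiber. In particular, the general fiber is of strict type.
\item A Moishezon space of dimension at least $2$ is not of strict type.
\item Suppose $d=1$. Let $C\subset U$ be an irreducible compact curve such that $\pi(C)$ is a curve meeting $S^0$, and let $\Sigma$ be the closure of $\pi^{-1}(\pi(C)\cap S^0)$. Then $\dim g(\Sigma)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $L=\pi^*L_0$ over $S^0$, and $\pi_*\Omega^d$ is a nonzero parallel section of $L_0^d$. Then $L$ is trivial on $\pi^{-1}(S^0)$, whose fundamental group surjects onto $\pi_1(U)$.

(b) On a projective model of dimension $n\ge2$, Hodge theory gives a positive section $s$ of $L$ with $\log s$ pluriharmonic. Then
\[
0=\int\ddb(s^{1-n})\wedge\Omega^{n-1}=(n-1)^2\int s^{1-n}\,i\del\log s\wedge\delb\log s\wedge\Omega^{n-1}.
\]
Since $\Omega$ is generically positive, $s$ is parallel.

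(c) A resolution of $\Sigma$ is a surface fibered over a curve, and it contains a curve lying in no fiber. Adding many fibers to this curve gives a divisor of positive square, so the surface is projective. If $g(\Sigma)$ were a surface, then by (b) the bundle $L$ would be trivial on the resolution, hence on a regular fiber of $\pi$. This contradicts (a).
\end{proof}

\bigskip

\textbf{Families of subvarieties.} Let $p:U\to X$ be a fibration and $q:U\to Y$ a holomorphic map to a compact manifold. By Hironaka's flattening theorem \cite{hir75}, the assignment $x\mapsto q(p^{-1}(x))$, for general $x$, extends to a meromorphic map from $X$ to the cycle space of $Y$. We call it the \emph{cycle map}. For the same reason, the regular fibers of a fibration have bounded volume.

\begin{definition}
A \emph{covering family} of an irreducible compact space $Z$ consists of a fibration $\pi:U\to S$ and a surjective holomorphic map $e:U\to Z$ which is nonconstant on the general fiber $U_s$. Its \emph{members} are the subvarieties $V_s=e(U_s)$.
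\end{definition}

Note that $S$ is compact and may be a point. We may replace $S$ by a model of its image under the cycle map, and $U$ by a model of the graph. The family is then \emph{normalized}: $U\to S\times Z$ is bimeromorphic onto its image, and general $s$ give distinct irreducible $V_s$.

\begin{theorem}[Campana \cite{cam80}, Fujiki \cite{fuj82}; see {\cite[Theorem 6.2]{moo04}}]
\label{thm:cf}
Let $S$ be an irreducible compact subvariety of the cycle space of a compact complex space, with reduced and irreducible general member. Then the members passing through a general point of their union form a subspace of $S$ whose irreducible components are Moishezon.
\end{theorem}

Subvarieties and generically finite covers of Moishezon spaces are Moishezon. Theorem \ref{thm:cf} therefore has the following consequence:
\begin{equation}
\label{eq:cf}
\parbox{0.85\textwidth}{if $p:U\to X$ and $q:U\to Y$ are fibrations and $b$ is the cycle map $x\mapsto q(p^{-1}(x))$, then the image under $b\circ p$ of a general fiber of $q$ is Moishezon.}
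\end{equation}

\begin{theorem}[Krasnov \cite{kra75}]
\label{thm:krasnov}
A compact manifold without nonconstant meromorphic functions contains only finitely many irreducible hypersurfaces.
\end{theorem}

\bigskip

\textbf{Bounded psh functions.} We use the calculus of Bedford and Taylor \cite{bt82}. For locally bounded psh functions $\psi,\psi_1,\dots,\psi_a$, the positive currents $R=\ddb\psi_1\wedge\dots\wedge\ddb\psi_a$ and $i\del\psi\wedge\delb\psi\wedge R$ are well defined and put no mass on proper analytic subsets. They are continuous under decreasing limits, and the chain rule and the Cauchy--Schwarz inequality hold for them.

\section{The main results}
\label{sec:main}

\textbf{Products.} In the next two statements, $X$ and $Y$ are compact manifolds of dimensions $k,m\ge1$, and $W\to X\times Y$ is a modification with $W$ smooth and with projections $p:W\to X$, $q:W\to Y$. We are given a generically finite holomorphic map $g$ from $W$ to an lcK space, and we write $L=L_X\otimes L_Y$ on $W$. Let $W^0\subset W$ be the dense Zariski open set where $W\to X\times Y$ is an isomorphism and $g$ is an immersion. Fix smooth positive sections $s_X$ of $L_X$ and $s_Y$ of $L_Y$.

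\begin{lemma}
\label{lem:weight}
If $L_X$ is nontrivial, it has a positive section $\Psi$ such that $\log\Psi$ is psh and locally bounded.
\end{lemma}

\begin{proof}
\textbf{Step 1: bounded forms.} Let $Y^0\subset Y$ be a dense Zariski open set of regular values of $q$ whose fibers meet $W^0$. For a smooth $L_X^{-1}$-valued form $\gamma$ on $X$, and for such a form $v$ of top degree, put
\[
\gamma^\sharp=q_*(\Omega\wedge p^*\gamma),\qquad v^\flat=q_*(\phi\,p^*v).
\]
These are smooth $L_Y$-valued forms on $Y^0$, and $\sharp$ commutes with $\del$ and $\delb$. Fix $v_0>0$ of top degree. Then $\eta=v_0^\sharp$ is a positive definite $(1,1)$-form. We call an $L_Y$-valued form on $Y^0$ \emph{bounded} if its quotient by $s_Y$ has bounded norm for the Hermitian metric $\hat\eta=\eta/s_Y$.

Let $T\ge0$ be an $L_X^{-1}$-valued $(k-1,k-1)$-form and $a$ a $(1,0)$-form on $X$. Set
\begin{equation}
\label{eq:triple}
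F=T^\sharp,\qquad C=(a\wedge T)^\sharp,\qquad D=(ia\wedge\bar a\wedge T)^\sharp.
\end{equation}
Pointwise, $T$ is a sum of terms $\zeta\otimes\bar\zeta\otimes v$, with $\zeta$ tangent to $X$ and $v\ge0$ of top degree. View $\Omega$ as a Hermitian form on $W^0\subset X\times Y$, and let $\xi$ be tangent to $Y$. Such a term contributes $\Omega(\zeta,\bar\zeta)v$, $-a(\zeta)\Omega(\xi,\bar\zeta)v$ and $|a(\zeta)|^2\Omega(\xi,\bar\xi)v$ to the integrands of $F$, $C(\xi)$ and $D(\xi,\bar\xi)$. By Cauchy--Schwarz,
\begin{equation}
\label{eq:cs}
F\ge0,\qquad D\ge0,\qquad iC\wedge\bar C\le FD.
\end{equation}

\emph{Every form $\gamma^\sharp$ is bounded.} For $\gamma$ of type $(k,k)$ this follows by comparison with $v_0$. For type $(k-1,k-1)$ it holds because the fibers of $q$ have bounded volume. A form of type $(k,k-1)$ is a finite sum of forms $a\wedge T$, so \eqref{eq:cs} applies, and type $(k-1,k)$ follows by conjugation. The other types give $0$.

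Let $\mathcal A$ be the space of smooth real sections $F$ of $L_Y$ over $Y^0$ for which $F$, $\del F$ and $\del\delb F$ are bounded. It contains $T^\sharp$ for every real $(k-1,k-1)$-form $T$. The section $\phi$ is comparable to $s_Xs_Y$ on the compact manifold $W$. Together with \eqref{eq:dom} and Cauchy--Schwarz, this gives for $v\ge0$
\begin{equation}
\label{eq:flat}
\frac{s_Y}{K'}\int_Xs_Xv\le v^\flat\le K's_Y\int_Xs_Xv,\qquad \pm\ddb v^\flat\le Kv^\sharp,\qquad i\del v^\flat\wedge\delb v^\flat\le Kv^\flat v^\sharp,
\end{equation}
with $K,K'$ independent of $v$. Thus $v^\flat\in\mathcal A$, and $\rho=v_0^\flat$ is comparable to $s_Y$.

\smallskip

\textbf{Step 2: Stokes' theorem on $Y^0$.} \emph{There is no smooth real $1$-form $\sigma$ on $Y^0$, with $\sigma$ and $d\sigma$ bounded for $\hat\eta$, such that $(d\sigma)^{1,1}$ is positive definite.}

The form $\hat\eta$ is the direct image of a smooth form on $W$. Hence $\hat\eta^j$ is the direct image of a smooth form on a compact manifold $N_j$, namely a resolution of the main component of the $j$-fold fiber product of $W$ over $Y$ (with $N_0=Y$). Taking $j=m$, we see that $\hat\eta$ has finite volume.

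Choose a quasi-psh function $u\le-1$ on $Y$, smooth on $Y^0$ and with logarithmic poles along $Y\setminus Y^0$. Its pullback to $N_{m-1}$ is quasi-psh. The gradient of $\log(-u)$ is square integrable there, as it is for any quasi-psh function $u\le-1$. Let $\chi$ be smooth and decreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The functions $\chi_\nu=\chi(\log(-u)-\nu)$ have compact support in $Y^0$ and increase to $1$, and
\[
\int_{Y^0}i\del\chi_\nu\wedge\delb\chi_\nu\wedge\hat\eta^{m-1}\longrightarrow0.
\]
For $\sigma$ as above, Cauchy--Schwarz now gives
\[
\int\chi_\nu(d\sigma)^m=-\int d\chi_\nu\wedge\sigma\wedge(d\sigma)^{m-1}\longrightarrow0.
\]
This is absurd, because $(d\sigma)^m\ge((d\sigma)^{1,1})^m>0$ at every point.

\smallskip

\textbf{Step 3: separation.} Consider triples $(F,C,D)$ of $L_Y$-valued forms on $Y^0$, where $F\in\mathcal A$, $C$ is a $(1,0)$-form with $C$ and $dC$ bounded, and $D$ is a bounded real $(1,1)$-form. Call such a triple \emph{admissible} if it satisfies \eqref{eq:cs}. Admissible triples form a convex cone, since \eqref{eq:cs} expresses the semipositivity of a Hermitian block matrix. Put
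\[
Q(F,C,D)=\ddb F-i\del\bar C+i\delb C+D.
\]

\emph{No admissible triple satisfies $Q\le-\varepsilon\eta$ with $\varepsilon>0$.} Suppose one does. After adding a small multiple of $\rho$ to $F$, we may assume that $F/s_Y$ is bounded away from $0$. Let $\alpha=\del F/F$ and $\beta=C/F$, and define the real $1$-form $\sigma=2\operatorname{Im}(\beta-\alpha/2)$. Both $\sigma$ and $d\sigma$ are bounded for $\hat\eta$. Using $D/F\ge i\beta\wedge\bar\beta$, we get
\begin{align*}
Q/F&=i\del\bar\alpha-i\del\bar\beta+i\delb\beta+i\alpha\wedge\bar\alpha-i\alpha\wedge\bar\beta-i\beta\wedge\bar\alpha+D/F\\
&\ge-(d\sigma)^{1,1}+i(\alpha-\beta)\wedge\overline{(\alpha-\beta)}.
\end{align*}
So $(d\sigma)^{1,1}>0$, which Step 2 forbids.

Give the space of bounded real $(1,1)$-forms the supremum norm. The forms which are $\le-\varepsilon\eta$ for some $\varepsilon>0$ make up an open convex cone, disjoint from the convex cone of values of $Q$. By Hahn--Banach there is a linear functional $\Lambda$, nonnegative on semipositive forms, such that
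\begin{equation}
\label{eq:Lambda}
\Lambda(\eta)=1,\qquad\Lambda(Q(F,C,D))\ge0\quad\text{for all admissible triples.}
\end{equation}
The formula $\langle\Psi,v\rangle=\Lambda(v^\sharp)$ defines a nonzero, nonnegative distributional section $\Psi$ of $L_X$.

Let $h$ be a holomorphic function on a chart of $X$, and let $T\ge0$ have compact support in this chart. With $a=\del h$, we have
\[
|e^h|^2\,\ddb\bigl(|e^{-h}|^2T\bigr)=\ddb T-i\del(\bar a\wedge T)+i\delb(a\wedge T)+ia\wedge\bar a\wedge T.
\]
Applying $\sharp$ to the right side gives $Q$ of the admissible triple \eqref{eq:triple}. By \eqref{eq:Lambda}, $|e^h|^2\Psi$ is psh for every $h$. This is the classical criterion for $\log\Psi$ to be psh. In particular $\Psi/s_X$ is bounded above.

\smallskip

\textbf{Step 4: the lower bound.} The triple $(F,0,0)$ is admissible for $0\le F\in\mathcal A$. Hence $\ell(F)=\Lambda(\ddb F)$ is a positive linear functional on $\mathcal A$.

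Suppose $\ell(\rho)=0$. Every $F\in\mathcal A$ lies between two multiples of $\rho$, so $\ell=0$. Then $\langle\Psi,\ddb T\rangle=\ell(T^\sharp)=0$ for all $T$. Thus $\Psi$ is pluriharmonic, and it is positive by the minimum principle. It follows that
\[
0\le\ddb\log\Psi=-\Psi^{-2}\,i\del\Psi\wedge\delb\Psi,
\]
so $\Psi$ is parallel. This contradicts the nontriviality of $L_X$.

Therefore $\ell(\rho)>0$. By \eqref{eq:flat}, there is $c>0$ such that for all $v\ge0$
\[
K\langle\Psi,v\rangle=\Lambda(Kv^\sharp)\ge\ell(v^\flat)\ge c\,\ell(\rho)\int_Xs_Xv.
\]
So $\Psi/s_X$ is bounded below by a positive constant.
\end{proof}

\begin{theorem}
\label{thm:product}
A product $X\times Y$ of compact manifolds of positive dimension is not of strict type.
\end{theorem}

\begin{proof}
Suppose that $L$ is nontrivial on $W$. By Lemma \ref{lem:basic}(a), applied to $q$ and to $p$, both $L_X$ and $L_Y$ are nontrivial. Lemma \ref{lem:weight} gives positive sections $e^{\psi_X}$ of $L_X$ and $e^{\psi_Y}$ of $L_Y$, with $\psi_X,\psi_Y$ psh and locally bounded. Put $c_X=\ddb\psi_X$, $c_Y=\ddb\psi_Y$ and $\psi=\psi_X+\psi_Y$. The Bedford--Taylor products below can be formed on $W$ or on $X\times Y$. On either manifold such a product vanishes if and only if it vanishes on $W^0$.

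The current $c_X$ differs from the exact form $\ddb\log s_X$ by $\ddb$ of a bounded function. Hence $\int_Xc_X^k=0$, and so $c_X^k=0$. Let $a\le k-1$ be the largest integer with $c_X^a\ne0$, where $c_X^0=1$. Define $b\le m-1$ likewise for $c_Y$. Set
\[
R=c_X^a\wedge c_Y^b,\qquad j=k+m-1-a-b\ge1.
\]
Then $\ddb\psi\wedge R=0$. The current $e^{-j\psi}R$ takes values in $L^{-j}$, and $\Omega^j$ is a smooth closed $L^j$-valued form on $W$. Therefore
\[
0=\int_W\ddb\bigl(e^{-j\psi}R\bigr)\wedge\Omega^j=j^2\int_We^{-j\psi}\,i\del\psi\wedge\delb\psi\wedge R\wedge\Omega^j.
\]
Since $\Omega>0$ on $W^0$, we get $i\del\psi\wedge\delb\psi\wedge R=0$. On $X\times Y$, the component of this current of bidegree $(a+1,a+1)$ along $X$ and $(b,b)$ along $Y$ is the tensor product of $i\del\psi_X\wedge\delb\psi_X\wedge c_X^a$ with $c_Y^b\ne0$. Hence
\[
i\del\psi_X\wedge\delb\psi_X\wedge c_X^a=0.
\]

Let $t=k-a\ge1$. By Cauchy--Schwarz, the $L_X^{-t}$-valued current $e^{-t\psi_X}c_X^a$ is closed on $W$. So $q_*\bigl(e^{-t\psi_X}c_X^a\wedge\Omega^t\bigr)$ is a closed current of degree $0$ with values in $L_Y^t$, that is, a parallel section. It is nonzero, because $c_X^a$ wedged with a volume form of $Y$ is a nonzero positive current on $W^0$, where $\Omega>0$. Thus $L_Y$ is trivial, a contradiction.
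\end{proof}

A locally reducible strict lcK space need not be of strict type, so one more step is needed to answer Question \ref{q:stanciu}.

\begin{theorem}
\label{thm:spaces}
Let $X$ and $Y$ be compact complex spaces of positive dimension, not assumed normal, irreducible or equidimensional. Then no lcK structure on $X\times Y$ is strict.
\end{theorem}

\begin{proof}
Write the weight bundle as $L_X\otimes L_Y$. Let $\hat X$ be a resolution of one irreducible component of $X$, of dimension $k$. Let $\hat Y$ be the disjoint union of resolutions of all the components of $Y$. All these components have positive dimension, since $X$ and $Y$ are connected. By Theorem \ref{thm:product}, $L$ is trivial on each component of $\hat X\times\hat Y$. In particular $L_X$ is trivial on $\hat X$, and we fix a trivialization. Then
\[
V(y)=\int_{\hat X\times\{y\}}\Omega^k
\]
is a positive element of the fiber of $L_Y^k$ at each point $y\in Y$. The pullback of $V$ to $\hat Y$ is the fiber integral of a closed form, so it is parallel.

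Fix $y$ and a parallel frame near $y$. In this frame the pullback of $V$ is locally constant, so it equals $V(y)$ near the preimage of $y$. Since $\hat Y\to Y$ is proper and surjective, $V$ is constant near $y$. Thus $V$ is parallel on $Y$, and $L_Y$ is trivial. By symmetry so is $L_X$.
\end{proof}

\bigskip

\textbf{Covering families.} We first extend Theorem \ref{thm:product} from the two projections of a product to any two maps.

\begin{proposition}
\label{prop:two}
Let $Z$ be of strict type, and let $p,q$ be meromorphic maps from $Z$ to complex spaces. If $(p,q)$ is generically finite, then so is $p$ or $q$.
\end{proposition}

\begin{proof}
Choose a counterexample with $\dim Z$ minimal and, subject to this, with the sum of the general fiber dimensions of $p$ and $q$ minimal. By Stein factorization we may assume that $p:Z\to X$ and $q:Z\to Y$ are fibrations. Denote their general fibers by $Z_x$ and $Z^y$. The second minimality condition implies:
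\begin{equation}
\label{eq:min}
\text{every meromorphic map on $Z$ is constant or generically finite on $Z^y$.}
\end{equation}
Indeed, if $h$ were neither, we could replace $q$ by $(q,h)$. The same holds for $Z_x$.

Suppose that $Z_x$ and $Z^y$ are both curves. Apply Lemma \ref{lem:basic}(c) with $\pi=q$ and $C=Z_x$. The surface $\Sigma$ contains a general point of $Z$, where $g$ is an immersion. So $g(\Sigma)$ is a surface, a contradiction.

By symmetry we may now assume $\dim Z^y\ge2$. By Lemma \ref{lem:basic}(a) and (b), $Z^y$ is not Moishezon. Let $b$ be the cycle map $x\mapsto q(Z_x)$. By \eqref{eq:cf}, $b\circ p$ is not generically finite on $Z^y$, so it is constant on $Z^y$. It is also constant on $Z_x$. Let $Z_1$ be a component of a general fiber of $b\circ p$. It is of strict type by Lemma \ref{lem:basic}(a). The restrictions of $p$ and $q$ to $Z_1$ have positive-dimensional fibers and are jointly generically finite. By minimality $Z_1=Z$. So $q(Z_x)$ does not depend on $x$, and hence equals $Y$.

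Thus $(p,q):Z\to X\times Y$ is surjective and generically finite. In particular $\dim Y=\dim Z_x\ge1$, $\dim X=\dim Z^y\ge2$ and $p(Z^y)=X$. By \eqref{eq:min}, all meromorphic functions on $X$ are constant. By Theorem \ref{thm:krasnov}, the union $H$ of all hypersurfaces of $X$ is a proper analytic subset.

Let $Z'\to X\times Y$ be the finite part of the Stein factorization of $(p,q)$. The space $Z'$ is normal and bimeromorphic to $Z$, and the branch locus is empty or a hypersurface. If a component of the branch locus dominates $Y$, its general fiber over $Y$ is a hypersurface of $X$, so the component lies in $H\times Y$. Hence $Z'$ is \'etale over $X^0\times Y^0$, for some dense Zariski open sets $X^0\subset X$ and $Y^0\subset Y$.

A subgroup of finite index in $\pi_1(X^0)\times\pi_1(Y^0)$ contains a product of subgroups of finite index. By the Grauert--Remmert extension theorem, the corresponding coverings of $X^0$ and $Y^0$ extend to finite normal covers $X'\to X$ and $Y'\to Y$, and the covering map to $Z'$ extends to a finite surjection $X'\times Y'\to Z'$. Then $X'\times Y'$ is of strict type. After resolving $X'$ and $Y'$, this contradicts Theorem \ref{thm:product}.
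\end{proof}

\begin{theorem}
\label{thm:main}
Let $Z$ be of strict type, for example a normal compact strict lcK space. Then there is a dominant meromorphic map $\lambda:Z\mto B$, with irreducible general fibers of positive dimension, which has the following property. For every covering family $(\pi:U\to S,\ e:U\to Z)$ and general $u\in U$, the member $V_{\pi(u)}$ contains the fiber of $\lambda$ through $e(u)$. The map $\lambda$ is unique up to bimeromorphic equivalence.
\end{theorem}

\begin{proof}
Uniqueness holds because the fibers of $\lambda$ form a covering family. For existence we may assume that $Z$ is smooth and $g$ is holomorphic.

\smallskip

\textbf{Step 1: construction.} Let $\delta(Z)$ be the least positive dimension of the general fiber of a meromorphic map on $Z$, constant maps included. Let $\lambda$ attain this minimum and have irreducible general fibers. If $p$ is not generically finite, then neither is $(\lambda,p)$, by Proposition \ref{prop:two}. By minimality:
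\begin{equation}
\label{eq:factor}
\parbox{0.85\textwidth}{a meromorphic map on $Z$ which is not generically finite is constant on the general fiber of $\lambda$.}
\end{equation}

\textbf{Step 2: finite covers.} Let $Z'\to Z$ be surjective and generically finite, and let $\lambda'$ be the map of Step 1 for $Z'$. \emph{The general fiber of $\lambda'$ is mapped onto a fiber of $\lambda$.}

Let $Z''\to Z'\to Z$ be a Galois closure, with group $\Gamma$, and let $\lambda'':Z''\mto B''$ be its map. By \eqref{eq:factor}, each $\lambda''\circ\gamma$ with $\gamma\in\Gamma$ is constant on the general fiber of $\lambda''$. So the map $\sum_\gamma\lambda''\circ\gamma$, with values in a symmetric power of $B''$, has general fibers of dimension $\delta(Z'')$. It is $\Gamma$-invariant and descends to $Z$, whence $\delta(Z)\le\delta(Z'')$. Pulling back maps gives $\delta(Z'')\le\delta(Z')\le\delta(Z)$, so the three numbers agree. By \eqref{eq:factor} for $Z'$, the composite $Z'\to Z\mto B$ is constant on the general fiber of $\lambda'$. The claim follows by comparing dimensions.

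\smallskip

\textbf{Step 3: arbitrary families.} We take the family normalized and use induction on the dimension $d$ of its general member. Suppose some meromorphic map $h$ on $U$ is neither constant nor generically finite on the general $U_s$. The Stein factorization of $(\pi,h)$ then defines a covering family of smaller dimension, whose member through $e(u)$ lies in $V_{\pi(u)}$, and induction applies. So we may assume that there is no such $h$.

Factor $e$ as a fibration $e':U\to Z'$ followed by a generically finite map $Z'\to Z$. If $e'$ is bimeromorphic, then $\pi$ is a meromorphic map on $Z'$ with positive-dimensional fibers. We conclude by \eqref{eq:factor} for $Z'$ and Step 2.

It remains to rule out the case where the fiber $E_u$ of $e'$ through a general $u$ has positive dimension. As the family is normalized, $\pi$ is generically injective on $E_u$. By Theorem \ref{thm:cf}, $E_u$ is Moishezon. Note that Lemma \ref{lem:basic} applies to $\pi$ and $g\circ e$.

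\emph{Case $d=1$.} Choose an irreducible curve $C\subset E_u$ through $u$. Then $\pi(C)$ is a curve through $\pi(u)$. Let $\Sigma$ be as in Lemma \ref{lem:basic}(c). Its image $e(\Sigma)$ contains infinitely many distinct curves $V_s$, so it is a surface. It passes through the general point $e(u)$, so $g(e(\Sigma))$ is a surface too. This contradicts the lemma.

\emph{Case $d\ge2$.} The general $U_s$ is not Moishezon, by Lemma \ref{lem:basic}(a) and (b). Apply \eqref{eq:cf} with $p=e'$ and $q=\pi$. It shows that $u\mapsto\pi(E_u)$ is not generically finite on $U_s$, so this map is constant on $U_s$. Its value is an irreducible subvariety $P\subset S$ of positive dimension containing $s$. For $s'\in P$ and general $u\in U_s$, the fiber $E_u$ meets $U_{s'}$, so $e(u)\in V_{s'}$. Hence $V_s\subset V_{s'}$. Since $P$ contains the general point $s$, for general $s'\in P$ the member $V_{s'}$ is irreducible of dimension $d$ and determines $s'$. This forces $s'=s$, which contradicts $\dim P>0$.
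\end{proof}

\begin{corollary}
\label{cor}
\leavevmode
\begin{enumerate}[(i)]
\item Let $Z$ be of strict type and let $X_1,\dots,X_r$ be complex spaces. If a meromorphic map $Z\mto X_1\times\dots\times X_r$ is generically finite, then so is one of its $r$ components.
\item Let $X_1,\dots,X_r$ be compact manifolds of positive dimension, and let $f:X_1\times\dots\times X_r\mto M$ be a meromorphic map to an lcK space, with $f^*L$ nontrivial. Then the image of $f$ has dimension at most
\[
\dim X_1+\dots+\dim X_r-(r-1).
\]
This applies in particular when $f$ is dominant and $M$ is normal, compact and strict.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Otherwise, by \eqref{eq:factor}, all the components are constant on the general fiber of $\lambda$.

(ii) The image $Z$ of $f$ is of strict type. Let $I\ne\emptyset$ be the set of variables on which $f$ depends. For $i\in I$, the images of the slices in the direction of $X_i$ form a covering family of $Z$. By Theorem \ref{thm:main}, at a general point all the spaces $df(TX_i)$, $i\in I$, contain the tangent space to the fiber of $\lambda$, and hence a common line. They span the tangent space of $Z$, so $\dim Z\le1+\sum_{i\in I}(\dim X_i-1)$.
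\end{proof}

\begin{remark}
The bound in (ii) is attained for all dimensions $k_i=\dim X_i$. Let $H^k=(\C^k\setminus\{0\})/\langle2\rangle$ be the Hopf manifold, with $\Omega=\ddb|z|^2$. The tensor product induces a holomorphic map $H^{k_1}\times\dots\times H^{k_r}\to H^{k_1\cdots k_r}$ which pulls $L$ back to a nontrivial bundle. Its image is a strict lcK manifold, fibered in elliptic curves over the Segre variety, and has dimension $\sum k_i-(r-1)$.

Both factors must be compact in Theorem \ref{thm:spaces}, since $\ddb(|z|^2e^{|w|^2})$ defines a strict lcK structure on $H^k\times\C$. Also, Theorem \ref{thm:main} fails for general irreducible strict lcK spaces. Vuletescu's example \cite{ps23}, a projective space with two points identified, is strict lcK and is covered by lines in all directions.
\end{remark}

\bigskip

We close with a problem that we have not been able to settle. If $Z$ is of strict type and $\dim Z\ge2$, its algebraic reduction factors through $\lambda$, by Lemma \ref{lem:basic}(b) and \eqref{eq:factor}. For $H^k$ both maps are the projection to $\mathbb P^{k-1}$.

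\begin{question}
Is the base $B$ in Theorem \ref{thm:main} always Moishezon, so that $\lambda$ is the algebraic reduction?
\end{question}

A positive answer would mean that a compact strict lcK manifold can dominate a space of smaller dimension only if that space is Moishezon.

\end{document}
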